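\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\def\BQ{\mathbb{Q}}
\def\BR{\mathbb{R}}
\def\BZ{\mathbb{Z}}
\def\cX{\mathcal{X}}
\def\SL{\operatorname{SL}_2}
\def\den{\operatorname{den}}
\def\sys{\operatorname{sys}}
\def\vol{\operatorname{vol}}
\def\ch{\widehat{c}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Square tilings of rectangles]{Square tilings of rectangles: the worst case is the typical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kenyon showed that the least number of squares needed to tile a $p \times q$ rectangle, with $p$ and $q$ coprime and of comparable size, lies between two constant multiples of $\log q$.

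\medskip
\noindent
We prove an asymptotic law. There is a constant $\kappa$ such that $(\kappa+o(1))\log q$ squares suffice for every such rectangle and are necessary for almost every one, with a power saving in the number of exceptions.

\medskip
\noindent
The same holds for every non-negative function on the positive rationals which is subadditive under series and parallel composition, for instance the least number of unit resistors with a given effective resistance.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

For a positive rational number $x$, let $s(x)$ be the least number of squares which tile a rectangle of width $x$ and height $1$. Here is what we prove.

{\bf Main Theorem. }
{\em
There is a constant $\kappa$ with $1/\log 2 \leq \kappa < \infty$ such that the following hold for each $\varepsilon > 0$.
\begin{enumerate}
\item If $p \geq q$ are coprime and $q$ is large enough, then
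\[
  s(p/q) \leq p/q + (\kappa+\varepsilon)\log q.
\]
\item There is $\delta > 0$ such that, for $N$ large enough,
\[
  s(p/q) > (\kappa-\varepsilon)\log N
\]
for all but at most $N^{2-\delta}$ of the reduced fractions $p/q \in [1,2]$ with $q \leq N$.
\end{enumerate}
}

There are $(3/\pi^2+o(1))N^2$ fractions in (ii). So the maximum, the mean, and the typical value of $s$ on these fractions are all asymptotic to $\kappa\log N$.

A {\em tiling} is a decomposition into finitely many squares with disjoint interiors, as in Figure \ref{fig:tiling}. Dehn \cite{D} proved that a rectangle has one precisely when the ratio of its sides is rational. Brooks, Smith, Stone, and Tutte \cite{BSST} translated tilings into planar electrical networks.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.33]
\draw (0,0) rectangle (7,7);   \node at (3.5,3.5) {$7$};
\draw (7,0) rectangle (13,6);  \node at (10,3) {$6$};
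\draw (0,7) rectangle (4,11);  \node at (2,9) {$4$};
\draw (4,7) rectangle (8,11);  \node at (6,9) {$4$};
\draw (8,6) rectangle (13,11); \node at (10.5,8.5) {$5$};
\draw (7,6) rectangle (8,7);   \node at (7.5,6.5) {\tiny $1$};
\end{tikzpicture}
\caption{Six squares tile a $13 \times 11$ rectangle. The Euclidean algorithm uses eight}
\label{fig:tiling}
\end{figure}

\begin{Remark}
We do not determine the value of $\kappa$. The squares may have arbitrary side lengths, and we make no claim about the variant in which a $p \times q$ rectangle must be tiled by squares with integer sides.
\end{Remark}

The closest earlier result is the following, see \cite{K}.

{\bf Theorem }(Kenyon).
{\em
There is a constant $C$ such that $\log_2 q \leq s(p/q) \leq p/q + C\log q$ for all coprime $p > q \geq 2$.
}

Kenyon's construction uses squares with integer sides. Walters \cite{W} studied analogues in higher dimensions, and logarithmic bounds for related problems are due to Bourgain \cite{Bo} and to Chan, Kontorovich, and Pak \cite{CKP}. These results give orders of magnitude. As far as we know, it has remained open whether $s(p/q)/\log q$ converges for typical fractions, whether its largest values converge, and whether some rectangles are harder than typical ones by a constant factor. The Main Theorem answers these three questions. It is a counterpart to the theorems of Brauer \cite{Br} and Erd\H{o}s \cite{E} on addition chains.

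The proof turns many cheap fractions into many cheap matrices in $\SL(\BQ)$. An arbitrary fraction determines a sequence of $k$ lattices, and we would like to cross each step of the sequence with a cheap matrix. Randomising each step separately would cost more than it saves. Instead we alter all the lattices in the same random way at one large prime. Each step then becomes random, while the alteration is paid for only at the two ends.

Reductions of a worst case to an average case by random Hecke neighbours are familiar in lattice cryptography, see \cite{BDPW}. Konyagin and Oganesyan \cite{KO} transferred an average-case bound to all integers in the setting of integer complexity. Our only deep input is the spectral gap for Hecke operators, and we use it through the standard smoothing argument, see \cite{COU}.

Section \ref{sec:definitions} fixes notation and Section \ref{sec:Hecke} recalls Hecke operators. Section \ref{sec:kits} produces the cheap matrices. Sections \ref{sec:connectors}--\ref{sec:random} supply three tools for joining them up. Section \ref{sec:main} joins them and proves a general form of the Main Theorem. Appendix \ref{app:networks} applies this to resistor networks.

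\section{Definitions}
\label{sec:definitions}

\begin{Definition}
\label{def:cost}
A {\em cost} is a map $c : \BQ_{>0} \rightarrow [0,\infty)$ such that
\[
  c(x+y) \leq c(x)+c(y)
  \;\; , \;\;
  c\Big( \frac{xy}{x+y} \Big) \leq c(x)+c(y)
\]
for all $x,y \in \BQ_{>0}$.
\end{Definition}

\begin{Example}
\label{exa:s}
The map $s$ is a cost. Take tiled rectangles whose ratios of width to height are $x$ and $y$. Scaling them to a common height and placing them side by side gives the ratio $x+y$. Scaling them to a common width and stacking them gives the ratio $xy/(x+y)$.
\end{Example}

From now on, $c$ is a fixed cost.

\begin{Definition}
\label{def:attained}
Let $\den x$ be the denominator of $x$ in lowest terms. For real $N \geq 1$ set
\[
  R(N) = \{\: x \in \BQ \cap [1,2] \;|\; \den x \leq N \:\}
  \;\; , \;\;
  A(N) = 1 + \max_{x \in R(N)} \frac{c(x)}{\log(2\den x)}.
\]
Let $\lambda \geq 0$ and $\delta > 0$. The pair $(\lambda,\delta)$ is {\em attained} if there are arbitrarily large $X$ for which at least $X^{2-\delta}$ elements $x \in R(X)$ satisfy $c(x) \leq \lambda\log X$.
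\end{Definition}

\begin{Definition}
\label{def:matrices}
Let $G = \SL(\BR)$ act on column vectors, and by $y \mapsto g \cdot y$ on the ratio of their first and second coordinates. For $r > 0$ set
\[
  U(r) = \begin{pmatrix} 1 & r \\ 0 & 1 \end{pmatrix}
  \;\; , \;\;
  V(r) = \begin{pmatrix} 1 & 0 \\ 1/r & 1 \end{pmatrix},
\]
so $U(r) \cdot y = y+r$ and $V(r) \cdot y = ry/(r+y)$.

For $g \in \SL(\BQ)$, let $\ch(g)$ be the infimum of $\sum_i c(r_i)$ over all ways of writing $g$ as a product of matrices $U(r_i)$ or $V(r_i)$ with $r_i \in \BQ_{>0}$. It is $\infty$ if there is none. Let $\den g$ be the least positive integer $d$ for which $dg$ is integral.
\end{Definition}

Clearly $\ch(gh) \leq \ch(g)+\ch(h)$. If $\ch(g)$ is finite, then Definition \ref{def:cost} gives
\begin{equation}
\label{equ:action}
  c(g \cdot y) \leq \ch(g)+c(y) \;\; \mbox{ for } y \in \BQ_{>0}.
\end{equation}

\begin{Remark}
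\label{rmk:balls}
We use the Euclidean norm on vectors and the operator norm on matrices. Set
\[
  B_{\rho} = \{\: g \in G \;|\; \| g-1 \| < \rho \:\}.
\]
A $2 \times 2$ matrix has the same norm as its adjugate. Hence $\| g^{-1} \| = \| g \|$ for $g \in G$, and for $\rho \leq 1$ we have
\[
  B_{\rho}^{-1} = B_{\rho}
  \;\; , \;\;
  B_{\rho}B_{\rho} \subseteq B_{3\rho}
  \;\; , \;\;
  g^{-1}B_{\rho}\,g \subseteq B_{\rho\| g \|^2}
  \;\; , \;\;
  B_{\rho} \cap \SL(\BZ) = \{ 1 \}.
\]
Normalise the Haar measure so that $G/\SL(\BZ)$ has volume $1$. For $\rho \leq 1$, the volume of $B_{\rho}$ is at least an absolute positive constant times $\rho^3$.
\end{Remark}

\section{Reminder on Hecke operators}
\label{sec:Hecke}

A lattice $L \subset \BR^2$ is {\em unimodular} if it has covolume $1$. The length of its shortest non-zero vector is denoted by $\sys L$.

\begin{Definition}
For a positive integer $d$, let $\cX_d$ be the set of pairs $(L,L')$ of unimodular lattices such that $dL' \subseteq L$ and $L/dL'$ is cyclic.
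\end{Definition}

\begin{Remark}
\label{rmk:Xd}
By the elementary divisor theorem, $G$ acts transitively on $\cX_d$. The stabiliser of $(\BZ^2, d^{-1}\BZ \oplus d\BZ)$ is the congruence subgroup $\Gamma_0(d^2)$, whose index in $\SL(\BZ)$ is
\[
  \nu(d) = d^2 \prod_{\ell \mid d,\; \ell \text{ prime}} (1+1/\ell) \leq d^2(1+\log d).
\]
Let $\mu$ be the invariant probability measure on $\cX_d$. If $\Pi \in \cX_d$ and $g \mapsto g\Pi$ is injective on an open set $B \subseteq G$, then $\mu(B\Pi) = \vol(B)/\nu(d)$.

If $w \in \SL(\BQ)$ has $\den w = d$, then the entries of $dw$ have no common factor, so $(\BZ^2,w\BZ^2) \in \cX_d$. In particular, such matrices give at most $\nu(d)$ different lattices $w\BZ^2$.
\end{Remark}

\begin{Definition}
Let $\ell$ be a prime not dividing $d$. The {\em $\ell$-neighbours} of $(L,L') \in \cX_d$ are the $\ell+1$ pairs
\[
  \ell^{-1/2}\big( K , d^{-1}(K \cap dL') \big) \in \cX_d,
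\]
where $K \subset L$ has index $\ell$. The {\em Hecke operator} $T_{\ell}$ averages a function over the $\ell$-neighbours of each point. It commutes with the action of $G$.

A {\em second $\ell$-neighbour} is an $\ell$-neighbour of an $\ell$-neighbour. Each point has $(\ell+1)^2$ of them, counted with multiplicity.
\end{Definition}

The following bound is a standard consequence of the theorem of Gelbart and Jacquet \cite{GJ}; see \cite{COU} for the passage from automorphic representations to operator norms. In the spectral decomposition of $L^2(G/\Gamma_0(d^2))$, the constants are the only one-dimensional constituent, the continuous spectrum is tempered, and \cite{GJ} bounds the cuspidal spectrum. It is important that the bound does not depend on $d$.

\begin{Theorem}
\label{thm:gap}
If $\ell \nmid d$ is prime and $f \in L^2(\cX_d,\mu)$ has mean zero, then
\[
  \| T_{\ell}f \|_2 \leq 2\ell^{-1/4}\| f \|_2.
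\]
\end{Theorem}

\begin{Remark}
\label{rmk:xi}
Second neighbours of different pairs can be labelled by one common set. Let $\Xi_{\ell}$ be the set of chains $\xi = (\BZ_{\ell}^2 \supset K_1 \supset K_2)$ of $\ell$-adic lattices in which both indices are $\ell$. Let $L \subset \BQ^2$ be a unimodular lattice whose completion at $\ell$ is $\BZ_{\ell}^2$. Write $L^{\xi}$ for the lattice whose completion at $\ell$ is $\ell^{-1}K_2$ and whose other completions are those of $L$. It is unimodular and
\begin{equation}
\label{equ:sandwich}
  \ell L \subseteq L^{\xi} \subseteq \ell^{-1}L.
\end{equation}
If $(L,L') \in \cX_d$ consists of two such lattices, $\ell \nmid d$, and $g \in G$, then the second $\ell$-neighbours of $g(L,L')$ are the pairs $g(L^{\xi},L'^{\xi})$ for $\xi \in \Xi_{\ell}$.
\end{Remark}

\section{From cheap fractions to cheap matrices}
\label{sec:kits}

We first check that attained pairs exist, using the classical fact that numbers with bounded partial quotients are plentiful.

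\begin{Lemma}
\label{lem:start}
For each $\delta > 0$ there is $\lambda$ such that $(\lambda,\delta)$ is attained.
\end{Lemma}

\begin{proof}
The subtractive Euclidean algorithm and Equation \eqref{equ:action} show that $c(x)$ is at most $c(1)$ times the sum of the partial quotients of $x$.

Let $K$ be a positive integer and set $n = \lceil 2\log_2 X \rceil + 2$. Given the preceding partial quotients of a uniformly random $\alpha \in (1,2)$, the probability that the next one exceeds $K$ is at most $2/(K+2)$. So the irrational $\alpha = [1;a_1,a_2,\ldots]$ with $a_1,\ldots,a_n \leq K$ have measure at least $(K/(K+2))^n$. Choose $K$ so that this is at least $X^{-\delta/2}$ for large $X$.

For such an $\alpha$, the $n$th convergent has denominator greater than $X$. Let $a/b$ be the last convergent with $b \leq X$. The next denominator $b'$ satisfies $X < b' \leq (K+1)b$, so
\[
  | \alpha - a/b | < 1/(bb') < (K+1)/X^2.
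\]
Hence at least $X^{2-\delta/2}/(2K+2)$ different fractions $a/b \in R(X)$ arise. Each has cost at most $c(1)(1+Kn)$, which is bounded by a constant times $\log X$.
\end{proof}

For the rest of this section, let $0 < \delta \leq 1/100$. For $v \in [1,2]$ write
\[
  m(v) = U(v)V(1) = \begin{pmatrix} 1+v & v \\ 1 & 1 \end{pmatrix},
\]
and note that $\| m(v) \| \leq 4$.

\begin{Lemma}
\label{lem:coprime}
Let $(\lambda,\delta)$ be attained and let $P$ be a positive integer. There are arbitrarily large $X$ with a set $S \subseteq R(X)$ such that $|S| \geq X^{2-2\delta}$ and each $v \in S$ satisfies
\[
  \gcd(\den v,P) = 1
  \;\; , \;\;
  \ch(m(v)) \leq (\lambda+\delta)\log X.
\]
\end{Lemma}

\begin{proof}
Take a large $X_0$ and at least $X_0^{2-\delta}$ reduced fractions $a/b \in R(X_0)$ of cost at most $\lambda\log X_0$. For each of them, let $j \leq P$ be the product of the primes which divide $P$ but not $b$, and set
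\[
  v = U(1)V(1)^j \cdot \frac{a}{b} = 1 + \frac{a}{b+ja} \in [1,2].
\]
Then $\den v = b+ja$ is coprime to $P$ and is at most $X = (2P+1)X_0$. Moreover, $\ch(m(v)) \leq \lambda\log X_0 + (P+2)c(1)$. Each $v$ arises at most $P$ times, so the lemma follows for $X_0$ large.
\end{proof}

The next lemma says that products of the $m(v)$ seldom coincide.

\begin{Lemma}
\label{lem:growth}
Let $X$ be large in terms of $\delta$, and let $S \subseteq R(X)$ have $|S| \geq X^{2-2\delta}$. For each $n \geq 0$ there are at least $X^{(2-25\delta)n}$ different matrices $m(v_1) \cdots m(v_n)$ with $v_1,\ldots,v_n \in S$.
\end{Lemma}

\begin{proof}
Call a positive reduced fraction $p/q$ {\em lean} if $p+q$ has at most $X^{3\delta}$ divisors in $[1,X]$. The number $1$ is lean. We show by induction that $m(v_1) \cdots m(v_n) \cdot 1$ takes at least $X^{(2-25\delta)n}$ lean values.

Let $y = p/q$ be lean and set $\sigma = p+q$. For a reduced fraction $v = a/b \in S$ we have
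\[
  m(v) \cdot y = \frac{a}{b} + \frac{p}{\sigma} = \frac{a\sigma+bp}{b\sigma}.
\]
Call $(v,y)$ {\em admissible} if this number is lean and $\gcd(b,\sigma) \leq X^{6\delta}$.

Most $v$ are admissible for a given $y$: After reduction, the sum of the numerator and denominator of $m(v) \cdot y$ divides $a\sigma + b(\sigma+p)$. Let $e \leq X$ be a positive integer. Since $\sigma$ and $\sigma+p$ are coprime, $e$ divides this expression for exactly $e$ residue classes $(a,b)$ modulo $e$. These contain at most
\[
  e \lceil 2X/e \rceil \lceil X/e \rceil \leq 6X^2/e
\]
pairs with $1 \leq a \leq 2X$ and $1 \leq b \leq X$. Summing over $e$ shows that $m(v) \cdot y$ fails to be lean for at most $6X^{2-3\delta}(1+\log X)$ values of $v$.

Since $y$ is lean, $\gcd(b,\sigma)$ has at most $X^{3\delta}$ possible values. Each value exceeding $X^{6\delta}$ occurs for at most $2X^{2-6\delta}$ pairs $(a,b)$. So for large $X$, at least $|S|/2$ values of $v$ are admissible.

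Few admissible pairs give the same value $x$: Fix one such pair $(v_0,y_0)$ and write $b_0,\sigma_0$ for its data. Then $\den x$ divides $b_0\sigma_0$. For any admissible pair with value $x$, the equation $a/b = x - p/\sigma$ shows that $b$ divides $\sigma\den x$. Hence $b/\gcd(b,\sigma)$ divides $b_0\sigma_0$. The number $b_0$ has at most $X^{\delta}$ divisors for large $X$, so $b_0\sigma_0$ has at most $X^{4\delta}$ divisors in $[1,X]$. This leaves at most $X^{10\delta}$ possibilities for $b$.

Two admissible pairs with the same $x$ and the same $b$ satisfy
\[
  \frac{a-a'}{b} = \frac{p'}{\sigma'} - \frac{p}{\sigma}.
\]
The denominator of this number divides $\gcd(b,\sigma\sigma') \leq X^{12\delta}$. So the possible $v \in [1,2]$ with a given $b$ are at least $X^{-12\delta}$ apart, and there are at most $2X^{12\delta}$ of them. Since $x$ and $v$ determine $y$, at most $2X^{22\delta}$ admissible pairs give $x$.

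Each step of the induction therefore multiplies the number of lean values by at least $|S|/(4X^{22\delta}) \geq X^{2-25\delta}$.
\end{proof}

\begin{Definition}
\label{def:kit}
Given $\lambda$ and $\delta$, a {\em kit of size $Y$} consists of a positive integer $d$, a finite set $W \subset \SL(\BQ)$, and an element $w^{\circ} \in W$ with the following properties.
\begin{enumerate}
\item $Y^{1-19\delta} \leq d \leq Y$, and $\den w = d$ for each $w \in W$.
\item $|W| \geq Y^{2-36\delta}$, and the lattices $w\BZ^2$ for $w \in W$ are distinct.
\item $w^{\circ}$ has positive entries, $\| w^{\circ} \| \leq Y^{\delta}$, and $W \subseteq w^{\circ}B_{1/300}$.
\item $\ch(w) \leq (\lambda+\delta)\log Y$ for each $w \in W$.
\end{enumerate}
We call $d$ the {\em modulus} of the kit.
\end{Definition}

\begin{Proposition}
\label{pro:kits}
Let $(\lambda,\delta)$ be attained and let $J$ be a positive integer. For every sufficiently large real $Y$, there are $J$ kits of size $Y$ with pairwise coprime moduli. The prime factors of the moduli are bounded independently of $Y$.
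\end{Proposition}

\begin{proof}
Given $P$, fix $X$ and $S$ as in Lemma \ref{lem:coprime}, with $X$ so large that Lemma \ref{lem:growth} applies and $X^{\delta} \geq 4$. For large $Y$ set $n = \lfloor \log Y/\log X \rfloor$ and consider the products $w = m(v_1) \cdots m(v_n)$ with $v_i \in S$. There are at least $Y^{2-26\delta}$ different ones. They have positive entries and norm at most $4^n \leq Y^{\delta}$, and they satisfy Definition \ref{def:kit}(iv).

Each $\den w$ is at most $Y$, is coprime to $P$, and has no prime factor greater than $X$. So it takes at most $(1+\log_2 Y)^X \leq Y^{\delta}$ values. The matrices also lie in at most $Y^{9\delta}$ cubes in $\BR^4$ of side $Y^{-\delta}/1000$. Hence there is a set $W$ of at least $Y^{2-36\delta}$ of them with a common denominator $d$ and a common cube.

Pick $w^{\circ} \in W$. For $w \in W$ we have $\| (w^{\circ})^{-1}w - 1 \| \leq Y^{\delta}\| w-w^{\circ} \| \leq 1/500$, which gives (iii). If $w\BZ^2 = w'\BZ^2$ with $w,w' \in W$, then $w^{-1}w' \in B_{1/100} \cap \SL(\BZ) = \{ 1 \}$, which gives (ii). Remark \ref{rmk:Xd} now shows
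\[
  Y^{2-36\delta} \leq \nu(d) \leq d^2Y^{2\delta},
\]
which gives (i).

Carry this out $J$ times, each time letting $P$ be divisible by all primes up to the earlier values of $X$. These values do not depend on $Y$.
\end{proof}

\section{Tools for joining kits I: Connectors}
\label{sec:connectors}

For $1/2 \leq t \leq 2$ set
\[
  \omega(t) = U(t)V(1/2)U(1) = \begin{pmatrix} 1+2t & 1+3t \\ 2 & 3 \end{pmatrix},
\]
and note that $\| \omega(t) \| \leq 10$. A {\em connector} is a matrix in $\SL(\BQ)$ which lies in $B_{1/100}\,\omega(t)B_{1/100}$ for some such $t$.

\begin{Proposition}
\label{pro:connectors}
There is a constant $C_0$, depending only on $c$, with the following properties.
\begin{enumerate}
\item If $r \in \BQ \cap [1/3,3]$ and $C_0\den r \leq N$, then $c(r) \leq C_0A(N)\log(2\den r)$.
\item If $u$ is a connector and $C_0\den u \leq N$, then $\ch(u) \leq C_0A(N)\log(2\den u)$.
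\end{enumerate}
\end{Proposition}

\begin{proof}
(i): As $t$ runs through $\BQ_{>0}$, the open intervals $U(t) \cdot (1,2)$ cover $(1,\infty)$ and the open intervals $V(t) \cdot (1,2)$ cover $(0,2)$. Finitely many of them cover $[1/3,3]$. So $r = g \cdot y$, where $y \in (1,2)$ and $g$ belongs to a fixed finite set of matrices with finite $\ch$. Then $\den y$ is at most a constant times $\den r$. The claim follows from Equation \eqref{equ:action} and the definition of $A(N)$.

(ii): Each entry $u_{ij}$ differs by less than $1/4$ from the corresponding entry of some $\omega(t)$. Hence the numbers
\[
  r_1 = \frac{u_{11}-1}{u_{21}}
  \;\; , \;\;
  r_2 = \frac{1}{u_{21}}
  \;\; , \;\;
  r_3 = \frac{u_{22}-1}{u_{21}}
\]
lie in $[1/3,3]$. Their denominators divide the integer $u_{21}\den u \leq 3\den u$. Multiplying out gives $u = U(r_1)V(r_2)U(r_3)$, so (ii) follows from (i) after increasing $C_0$.
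\end{proof}

\section{Tools for joining kits II: Avoiding short vectors}
\label{sec:short}

Let $z \in \BZ^2$ be primitive. For a positive integer $D$ set
\[
  \Lambda(D) = \{\: v \in \BZ^2 \;|\; D^2 \mbox{ divides } \det(v,z) \:\}
  \;\; , \;\;
  L(D) = D^{-1}\Lambda(D).
\]
The map $v \mapsto \det(v,z)$ is onto $\BZ$. It follows that $L(D)$ is unimodular and that
\begin{equation}
\label{equ:LD}
  \big( L(D),L(Dd) \big) \in \cX_d
  \;\; , \;\;
  dL(D) \subseteq L(Dd) \subseteq d^{-1}L(D)
  \;\; , \;\;
  z/D \in L(D).
\end{equation}

Hecke neighbours of a lattice with a very short vector are poorly distributed. We avoid such lattices by having more moduli available than we use.

\begin{Proposition}
\label{pro:short}
Let $|z| = Y^k$ with $Y > 1$ and $k$ a positive integer. Let $d_1,\ldots,d_{5k}$ be pairwise coprime integers in $[Y^{1/2},Y]$. They can be renumbered so that
\[
  \sys L(d_1 \cdots d_i) \geq Y^{-2} \;\; \mbox{ for } 0 \leq i \leq k.
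\]
\end{Proposition}

\begin{proof}
The case $i = 0$ holds since $L(1) = \BZ^2$. Suppose that $d_1,\ldots,d_i$ have been chosen with $i < k$, and let $D$ be their product. If $\sys L(D) \geq Y^{-1}$, then any unused modulus will do by Equation \eqref{equ:LD}.

Otherwise let $v$ be a shortest non-zero vector of $\Lambda(D)$, so that $Y^{-2} \leq |v|/D < Y^{-1}$. Then $|v| < |z|$. Since $z$ is primitive, $\Delta = \det(v,z)$ satisfies $0 < |\Delta| < Y^{2k}$. The numbers $\gcd(d_j^2,\Delta)$ are pairwise coprime divisors of $\Delta$, so fewer than $4k$ of them exceed $Y^{1/2}$. Hence there is an unused modulus $d$ with $\gcd(d^2,\Delta) \leq d$. Choose it next.

A non-zero vector of $L(Dd)$ parallel to $v$ has the form $jv/(Dd)$, where $j$ is an integer and $d^2$ divides $j\Delta$. Thus $|j| \geq d$, and the vector has length at least $|v|/D \geq Y^{-2}$.

The unimodular lattice $L(Dd)$ also contains $dv/D$, which has length less than $1$. So each of its vectors not parallel to $v$ has length greater than $1$.
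\end{proof}

\section{Tools for joining kits III: Random neighbours}
\label{sec:random}

In this section $0 < \delta \leq 1/100$, and $(d,W,w^{\circ})$ is a kit of size $Y$. Set $\rho = Y^{-3\delta}$. Let $\ell \geq Y^{25}$ and $\ell' \geq Y^{50\delta}$ be primes which do not divide $d$.

\begin{Definition}
A point of $\cX_d$ is {\em ready} if it equals $(o\BZ^2,ow\BZ^2)$ for some $o \in B_{3\rho}$ and $w \in W$. A point is {\em stuck} if none of its second $\ell'$-neighbours is ready.
\end{Definition}

\begin{Proposition}
\label{pro:random}
Let $Y$ be large in terms of $\delta$, and let $\Pi = (L,L') \in \cX_d$ satisfy $\sys L \geq Y^{-3}$. Then the proportion of second $\ell$-neighbours of $\Pi$ which are stuck is at most $Y^{-\delta}$.
\end{Proposition}

\begin{proof}
Consider the open set
\[
  E = \{\: (o\BZ^2,ow\BZ^2) \;|\; o \in B_{\rho},\: w \in W \:\}.
\]
A point of $E$ determines $o$ by Remark \ref{rmk:balls}, and then $w$ by Definition \ref{def:kit}(ii). So for large $Y$, Remark \ref{rmk:Xd} gives
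\[
  \mu(E) = |W|\vol(B_{\rho})/\nu(d) \geq Y^{-46\delta}.
\]
Let $Z$ be the set of points with no second $\ell'$-neighbour in $E$. The function $T_{\ell'}^2 1_E$ vanishes on $Z$, so two applications of Theorem \ref{thm:gap} give
\[
  \mu(Z)\mu(E)^2 \leq \| T_{\ell'}^2(1_E-\mu(E)) \|_2^2 \leq 16\mu(E)/\ell'.
\]
Hence $\mu(Z) \leq 16Y^{-4\delta}$.

Every point of $B_{\rho}E$ is ready. So if $\Pi'$ is stuck, then $B_{\rho}\Pi' \subseteq Z$. Writing $\beta$ for the proportion in the proposition, it follows that
\begin{equation}
\label{equ:beta}
  T_{\ell}^2 1_Z \geq \beta \;\; \mbox{ on } B_{\rho}\Pi.
\end{equation}

To bound $\mu(B_{\rho}\Pi)$, note that a reduced basis of $L$ consists of vectors of length at most $2/\sys L \leq 2Y^3$. An element of $B_{3Y^{-7}}$ moves these by at most $6Y^{-4} < \sys L$, so if it preserves $L$ then it is the identity. Thus $g \mapsto g\Pi$ is injective on $B_{Y^{-7}} \subseteq B_{\rho}$, and
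\[
  \mu(B_{\rho}\Pi) \geq \vol(B_{Y^{-7}})/\nu(d) \geq Y^{-24}.
\]
If $\beta > \mu(Z)$, then Equation \eqref{equ:beta} and Theorem \ref{thm:gap} give
\[
  (\beta-\mu(Z))^2\,Y^{-24} \leq \| T_{\ell}^2(1_Z-\mu(Z)) \|_2^2 \leq 16/\ell \leq 16Y^{-25}.
\]
In any case $\beta \leq 16Y^{-4\delta} + 4Y^{-1/2}$, which is at most $Y^{-\delta}$ for large $Y$.
\end{proof}

\section{From cheap matrices to all fractions}
\label{sec:main}

\begin{Construction}
\label{con:main}
Let $k \geq 28$ be an integer, set $\delta = 1/(100k)$, and suppose that $(\lambda,\delta)$ is attained. Let $x = p/q \in [1,2]$ be a reduced fraction, where $q$ is large in terms of $c$, $k$, and $\lambda$. We construct an expression
\begin{equation}
\label{equ:factorisation}
  x = u_1w_1u_2w_2 \cdots u_kw_k \cdot y
\end{equation}
in which the $w_i$ come from kits.

The lattices: Let $z$ be the column vector with entries $p,q$ and define $Y$ by $|z| = Y^k$. Proposition \ref{pro:kits} gives $5k$ kits $(d_i,W_i,w_i^{\circ})$ of size $Y$ with pairwise coprime moduli. Number them according to Proposition \ref{pro:short} and keep the first $k$. Set
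\[
  L_i = L(d_1 \cdots d_i) \;\; \mbox{ for } 0 \leq i \leq k.
\]

The real positions: Set $\omega_i = \omega(1)$ for $2 \leq i \leq k$. The number
\[
  V(1/2)U(1)\,w_1^{\circ}\omega_2w_2^{\circ} \cdots \omega_kw_k^{\circ} \cdot 1
\]
lies in $(0,1/2)$, so it equals $x-t$ for some $t \in [1/2,2]$. Set $\omega_1 = \omega(t)$ and define
\[
  h_0 = 1
  \;\; , \;\;
  e_i = h_{i-1}\omega_i
  \;\; , \;\;
  h_i = e_iw_i^{\circ}
  \;\; \mbox{ for } 1 \leq i \leq k.
\]
Then $h_k \cdot 1 = x$. All the $e_i$ and $h_i$ have norm at most $(10Y^{\delta})^k \leq Y$. Hence the first lattice of each pair
\[
  \Pi_i = e_i^{-1}(L_{i-1},L_i) \in \cX_{d_i}
\]
has no non-zero vector shorter than $Y^{-3}$.

The common neighbour: Choose primes $\ell \in [Y^{25},2Y^{25}]$ and $\ell' \in [Y^{50\delta},2Y^{50\delta}]$. For large $Y$ they are distinct, and they divide no $d_i$ by the last part of Proposition \ref{pro:kits}. So Remark \ref{rmk:xi} applies to all the $L_i$ at both primes.

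Since $kY^{-\delta} < 1$, Proposition \ref{pro:random} gives a single $\xi \in \Xi_{\ell}$ such that, for every $i$, the point $e_i^{-1}(L_{i-1}^{\xi},L_i^{\xi})$ is not stuck for the $i$th kit. Write $M_i = L_i^{\xi}$. For each $i$ there are then $\zeta_i \in \Xi_{\ell'}$, $o_i \in B_{3Y^{-3\delta}}$, and $w_i \in W_i$ such that $\pi_i = e_io_i$ satisfies
\begin{equation}
\label{equ:pi}
  \pi_i\BZ^2 = M_{i-1}^{\zeta_i}
  \;\; , \;\;
  \pi_iw_i\BZ^2 = M_i^{\zeta_i}.
\end{equation}
These lattices lie in $\BQ^2$, so $\pi_i \in \SL(\BQ)$. Finally set
\[
  u_1 = \pi_1
  \;\; , \;\;
  u_i = (\pi_{i-1}w_{i-1})^{-1}\pi_i \mbox{ for } 2 \leq i \leq k
  \;\; , \;\;
  y = (\pi_kw_k)^{-1} \cdot x.
\]
The product telescopes, and Equation \eqref{equ:factorisation} holds.
\end{Construction}

\begin{Proposition}
\label{pro:bound}
There is a constant $C_1$, depending only on $c$, with the following property. If $k \geq 28$ and $(\lambda,1/(100k))$ is attained, then
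\[
  c(x) \leq \Big( \lambda + \frac{C_1A(q)}{k} \Big)\log(3q)
\]
for every $x \in \BQ \cap [1,2]$ whose denominator $q$ is sufficiently large.
\end{Proposition}

\begin{proof}
We estimate the terms in Construction \ref{con:main}.

The $u_i$ are connectors: By Remark \ref{rmk:balls} and Definition \ref{def:kit}(iii),
\begin{equation}
\label{equ:exit}
  h_i^{-1}\pi_iw_i
  = \big( (w_i^{\circ})^{-1}o_iw_i^{\circ} \big)\big( (w_i^{\circ})^{-1}w_i \big)
  \in B_{3Y^{-\delta}}B_{1/300} \subseteq B_{1/100}
\end{equation}
for large $Y$. Since $\pi_i = h_{i-1}\omega_io_i$, we get $u_i \in B_{1/100}\,\omega_iB_{1/100}$ for each $i$.

The $u_i$ have small denominators: Equations \eqref{equ:sandwich} and \eqref{equ:pi} give $\ell\ell'\pi_1\BZ^2 \subseteq L_0 = \BZ^2$, so $\den u_1 \leq \ell\ell'$. For $i \geq 2$ they give
\[
  \ell'^2\pi_i\BZ^2 \subseteq \ell'M_{i-1} \subseteq \pi_{i-1}w_{i-1}\BZ^2,
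\]
so $\den u_i \leq \ell'^2$. Here the large prime $\ell$ does not appear, because the same $\xi$ was used on both sides.

The number $y$ is small: Since $h_k \cdot 1 = x$, Equation \eqref{equ:exit} gives $y \in B_{1/100} \cdot 1 \subseteq [1/3,3]$. Set $D = d_1 \cdots d_k \geq Y^{k(1-19\delta)}$. By Equations \eqref{equ:LD}, \eqref{equ:sandwich}, and \eqref{equ:pi},
\[
  \ell\ell'z/D \in \ell\ell'L_k \subseteq \pi_kw_k\BZ^2.
\]
Thus $(\ell\ell'/D)(\pi_kw_k)^{-1}z$ is an integer vector, and the ratio of its coordinates is $y$. As $\| \pi_kw_k \| \leq 2Y$, this gives
\[
  \den y \leq 2\ell\ell'\,Y^{1+19k\delta}.
\]

Adding up: We have $k\delta = 1/100$. So for large $Y$,
\[
  2\den u_1 \leq Y^{27}
  \;\; , \;\;
  2\den y \leq Y^{27}
  \;\; , \;\;
  2\den u_i \leq Y^{2/k} \mbox{ for } i \geq 2.
\]
Since $3q \geq |z| = Y^k$ and $k \geq 28$, Proposition \ref{pro:connectors} applies to $y$ and all the $u_i$ with $N = q$. Together with Equations \eqref{equ:action} and \eqref{equ:factorisation} and Definition \ref{def:kit}(iv), it gives
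\[
  c(x) \leq k(\lambda+\delta)\log Y + 56\,C_0A(q)\log Y.
\]
Now use $k\log Y \leq \log(3q)$ and $k\delta \leq 1 \leq A(q)$, and take $C_1 = 56C_0+1$.
\end{proof}

We can now prove the general form of the Main Theorem.

\begin{Theorem}
\label{thm:main}
Let $c$ be a cost. Then
\[
  \kappa(c) = \inf\{\: \lambda \geq 0 \;|\; (\lambda,\delta) \mbox{ is attained for every } \delta > 0 \:\}
\]
is finite, and the following hold for each $\varepsilon > 0$.
\begin{enumerate}
\item If $p \geq q$ are coprime and $q$ is large enough, then
\[
  c(p/q) \leq c(1)\,p/q + (\kappa(c)+\varepsilon)\log q.
\]
\item There is $\delta > 0$ such that, for $N$ large enough, fewer than $N^{2-\delta}$ elements $x \in R(N)$ satisfy $c(x) \leq (\kappa(c)-\varepsilon)\log N$.
\end{enumerate}
\end{Theorem}

\begin{proof}
$A(N)$ is bounded: Fix an integer $k \geq \max(28,4C_1)$. By Lemma \ref{lem:start} there is $\lambda_0$ such that $(\lambda_0,1/(100k))$ is attained. Since $\log(3q) \leq 2\log(2q)$, Proposition \ref{pro:bound} gives $q_0$ such that
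\[
  \frac{c(x)}{\log(2q)} \leq 2\lambda_0 + \frac{A(q)}{2}
\]
whenever $x \in [1,2]$ has denominator $q > q_0$. The function $A$ is non-decreasing, so
\[
  A(N) \leq \max\big( A(q_0),\: 1+2\lambda_0+A(N)/2 \big).
\]
Hence $A(N) \leq A_{\infty} = \max(A(q_0),2+4\lambda_0)$ for all $N$.

$\kappa(c)$ is finite: For $N \geq 2$, every $x \in R(N)$ has $c(x) \leq 2A_{\infty}\log N$. So $(2A_{\infty},\delta)$ is attained for every $\delta > 0$.

(i): Choose $\lambda < \kappa(c)+\varepsilon/3$ such that $(\lambda,\delta)$ is attained for every $\delta > 0$. Choose $k \geq 28$ with $C_1A_{\infty}/k < \varepsilon/3$. Proposition \ref{pro:bound} gives $c(x) \leq (\kappa(c)+\varepsilon)\log q$ for all $x \in [1,2]$ with sufficiently large denominator $q$. Any $p/q \geq 1$ is obtained from an $x \in [1,2]$ with the same denominator by adding $1$ at most $p/q$ times.

(ii): There is nothing to prove if $\kappa(c) < \varepsilon$. Otherwise the definition of $\kappa(c)$ gives $\delta > 0$ such that $(\kappa(c)-\varepsilon,\delta)$ is not attained, and this is the assertion.
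\end{proof}

\begin{proof}[Proof of the Main Theorem]
Apply Theorem \ref{thm:main} to the cost $s$ of Example \ref{exa:s}, which has $s(1) = 1$. Kenyon's inequality $s(p/q) \geq \log_2 q$ gives $\kappa(s) \geq 1/\log 2$.
\end{proof}

\begin{Remark}
The interval $[1,2]$ in Theorem \ref{thm:main}(ii) can be replaced by any compact interval in $(0,\infty)$. Indeed, $p/q \mapsto 1+p/(p+q)$ maps $\BQ_{>0}$ injectively into $[1,2]$ and increases the cost by at most $2c(1)$. On a compact interval, it multiplies denominators by a bounded factor.
\end{Remark}

\appendix

\section{Networks of unit resistors}
\label{app:networks}

Let $r(x)$ be the least number of edges in a connected multigraph with two terminals which has effective resistance $x$ when each edge is a unit resistor. Define $r_{\rm sp}(x)$ in the same way, allowing only series--parallel networks.

Joining networks of resistances $x$ and $y$ in series gives $x+y$, and joining them in parallel gives $xy/(x+y)$. So $r$ and $r_{\rm sp}$ are costs, and Theorem \ref{thm:main} applies to both. In each case, the hardest resistances in $R(N)$ need asymptotically as many resistors as the typical ones.

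A series--parallel network gives a tiling with one square for each edge, by Example \ref{exa:s}. A tiling gives a network with one edge for each square, see \cite{BSST}. Finally, Kirchhoff's formula expresses the resistance of a network with $n$ edges as a fraction whose denominator is the number of spanning trees, and this is at most $2^n$. Therefore
\[
  \log_2 \den x \leq r(x) \leq s(x) \leq r_{\rm sp}(x),
\]
and the three constants satisfy
\[
  1/\log 2 \leq \kappa(r) \leq \kappa(s) \leq \kappa(r_{\rm sp}) < \infty.
\]
We do not know whether any two of them are equal.

\end{document}
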